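\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\rk}{rank}
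\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Connecting solutions of the Wong equations:\\
an Avez--Seifert theorem for all compact gauge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Avez--Seifert theorem is extended to particles carrying a non-abelian charge. Consider a globally hyperbolic spacetime with a gauge field for an arbitrary compact connected group, whose real characteristic classes vanish on spheres. For any prescribed charge (an adjoint orbit), an event $x_0$ is joined by a timelike solution of the Wong equations to every event of its chronological future which is not conjugate to $x_0$ along a lightlike geodesic. In dimension four the topological hypothesis is also necessary, and it is void for semisimple groups.

The result follows from a lower bound of Morse--Novikov--Arnold type for the number of connecting solutions. This bound holds off the light cone for all bundles, non-exact electromagnetic fields included. Its proof rests on a Weyl law for the homology of the Kaluza--Klein path space, regarded as a module over the homology of the loop group.
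\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Avez \cite{Av} and Seifert \cite{Se}, a freely falling particle can travel between any two chronologically related events $x_0\ll x_1$ of a globally hyperbolic spacetime. The same problem for a particle of given charge-to-mass ratio $q/m$, governed by the Lorentz force equation (LFE), was studied in \cite{CM,Mi,MS}. These works treat exact electromagnetic fields, and Minguzzi and S\'anchez \cite{MS} show that in the field of a magnetic monopole there may be no solution at all.

Electromagnetism is only the simplest gauge interaction. For a compact gauge group $G$ the LFE is replaced by the equations of Kerner \cite{Ke} and Wong \cite{Wo} (equation (\ref{wong}) below). There the charge per unit mass is a vector of the Lie algebra, the \emph{colour}, which rotates along the worldline. What is intrinsic to the particle, and replaces $q/m$, is the adjoint orbit $\cO$ of this vector \cite{St}. The general form of the problem is therefore:

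\begin{quote}
{\bf Question (Q):} Let a globally hyperbolic spacetime carry an arbitrary gauge field, and fix an orbit $\cO$ and two events $x_0\ll x_1$. When can a particle with charge $\cO$ travel from $x_0$ to $x_1$, and in how many ways?
\end{quote}

\noindent Two difficulties must be faced.
\begin{itemize}
\item[(A)] There is no evident action to maximize. The integral of the potential becomes a holonomy, whose logarithm is multivalued and singular. One can work on the principal bundle, but then the charge of a critical point is not under control.

We let the critical points have all possible charges, and count them. After a rescaling, the number of homology classes below a given level obeys a Weyl law, whose leading term is a volume in the Cartan subalgebra. A change of the Lagrangian which only affects charges close to $\cO$ changes this volume. So many critical values must move, and this forces solutions with charge in $\cO$ to exist.

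\item[(B)] Solutions may degenerate into lightlike geodesics. This cannot happen if $x_1$ is off the light cone of $x_0$. At a non-conjugate point of the cone we show that, if there were no solution, a suitable perturbation of the metric would remove all the connecting lightlike geodesics without creating one.
\end{itemize}

The \emph{light cone} of $x_0$ is the union of the future lightlike geodesics issuing from $x_0$. Its \emph{caustic} is the set of points conjugate to $x_0$ along them. Both sets have measure zero. A principal $G$-bundle $P\to M$, with curvature $F$, will be called \emph{monopole-free} if its real characteristic classes vanish on spheres:
\begin{equation}\label{mf}
\int_{S^{2j}}u^*I(F)=0
\end{equation}
for every $j\geq1$, every invariant polynomial $I$ of degree $j$ and every smooth $u:S^{2j}\to M$. This does not depend on the connection, and holds for trivial bundles. Our first result is:

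\begin{theorem}\label{tA}
Let $(M,g)$ be a globally hyperbolic spacetime, $G$ a compact connected Lie group, and $P\to M$ a monopole-free principal $G$-bundle with any connection. If $x_1\in I^+(x_0)$ is not on the caustic of $x_0$ then, for every adjoint orbit $\cO$, a timelike solution of the Wong equations with charge in $\cO$ connects $x_0$ to $x_1$.
\end{theorem}

In the physical dimension this becomes a characterization.

\begin{theorem}\label{tB}
Let $S$ be a connected $3$-manifold and $P$ a principal $G$-bundle over $M=\R\times S$. The conclusion of Theorem \ref{tA} holds for all globally hyperbolic metrics on $M$ and all connections on $P$ if and only if the component of the curvature in the centre of the Lie algebra has zero flux through every $2$-sphere. In particular, it always holds if $G$ is semisimple.
\end{theorem}

The last assertion fails in every dimension $n\geq5$ (Example \ref{exsphere}). Both theorems are deduced from a count which needs no topological hypothesis. Choose frames $p_0,p_1\in P$ over $x_0,x_1$, and call a connecting solution \emph{returning} if its final colour, read in $p_1$, equals its initial colour, read in $p_0$. In Section \ref{s2} a number $b\geq0$ is attached to the space $X$ of timelike curves from $x_0$ to $x_1$ and to the homotopy class of the holonomy map $X\to G$.

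\begin{theorem}\label{tC}
Let $(M,g)$ be globally hyperbolic, $G$ compact and connected, and $P\to M$ any principal $G$-bundle with connection. Assume that $x_1\in I^+(x_0)$ is not on the light cone of $x_0$, and fix an orbit $\cO$ and frames $p_0,p_1$. If all the returning solutions with charge in $\cO$ are nondegenerate, their number $N$ satisfies
\begin{equation}\label{main}
N\ \geq\ b\cdot\dim H_*(\cO;\Q).
\end{equation}
In particular, if $b>0$ there is at least one returning solution, degenerate or not.
\end{theorem}

If $P$ is monopole-free then $b>0$, and $b=\dim H_*(X;\Q)$ if moreover $\pi_1(G)$ has no torsion. For $G=U(1)$, $b$ is the sum of the Novikov numbers of $X$. Thus (\ref{main}) contains a Morse inequality for the LFE with fixed $q/m$, and a positive answer to (Q) for many non-exact fields. The second factor in (\ref{main}) is the one in Arnold's fixed point conjecture for the symplectic manifold $\cO$ (cf.\ \cite{Fl}). Nothing is claimed in this paper about events on the caustic; see Subsection \ref{ss33}.

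\smallskip
\noindent The plan is the following.
\begin{itemize}
\item Section \ref{s2} is topological. It defines and estimates $b$ (Proposition \ref{pb}) and proves the Weyl law over a finite complex (Proposition \ref{pupper}).
\item Section \ref{s3} introduces the equations and the notion of nondegeneracy, and discusses earlier work.
\item Section \ref{s4} solves problem (A) and proves Theorem \ref{tC}.
\item Section \ref{s5} solves problem (B) and proves Theorem \ref{tA}.
\item Section \ref{s6} gives the examples with monopoles and proves Theorem \ref{tB}. The conclusions are in Section \ref{s7}. An appendix reduces the problem to compact Cauchy hypersurfaces.
\end{itemize}

\section{Holonomy and the timelike path space}\label{s2}

\subsection{General framework}\label{ss21}

All data are smooth, and $(M,g)$ has dimension $n\geq2$ and signature $(+,-,\dots,-)$. The Lie algebra $\fg$ of $G$ carries an invariant inner product. We fix a maximal torus $T$ of dimension $r\geq 1$, with Lie algebra $\ft$, Weyl group $W$ and lattice $\Lambda=\ker(\exp|_\ft)$. Homology has rational coefficients. The letter $C$ denotes constants which may change from line to line.

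By \cite{BS} we can write
\begin{equation}\label{split}
M=\R\times S,\qquad g=\beta^2\dd t^2-g_t,\qquad x_0=(0,z_0),\quad x_1=(1,z_1),
\end{equation}
with Cauchy slices $\{t\}\times S$. By the Appendix we may assume, until the end of Section \ref{s5}, that \emph{$S$ is closed} and that $\beta,g_t$ do not depend on $t$ for $|t|\geq2$. Parallel transport along $\partial_t$ identifies $P$ with $\R\times P_0$, where $P_0\to S$ is a principal bundle. The connection $\omega$ then becomes a $t$-dependent connection on $P_0$.

A curve $c:[0,1]\to S$ is identified with its graph $\sigma(t)=(t,c(t))$. Put
\[
f(t,z,v)=\sqrt{g_t(v,v)}\,/\,\beta(t,z),\qquad v\in T_zS,
\]
so that $\sigma$ is timelike where $f(t,c,\dot c)<1$. Let $\cN$ be the Hilbert manifold of $H^1$ curves from $z_0$ to $z_1$. The \emph{timelike path space} $X\subset\cN$ consists of the timelike $C^1$ curves, with the $C^1$ topology. If $p_c$ is the horizontal lift of $\sigma$ starting at $p_0$, the continuous map $\hol:\cN\to G$ is defined by $p_c(1)=p_1\hol(c)$.

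We shall use the following standard facts \cite{AS,Ch}. Consider a smooth time-dependent Lagrangian on a closed manifold. Assume that its fibre Hessian is bounded and uniformly positive, and that its mixed and horizontal second derivatives grow at most linearly and quadratically in the velocity, respectively. Consider its action on the $H^1$ curves with fixed extremes.
\begin{itemize}
\item[(M1)] The action is locally $C^{1,1}$, bounded below, and satisfies the Palais--Smale condition. Its critical points are the smooth solutions of the Euler--Lagrange equation.
\item[(M2)] A critical point is nondegenerate if the map from initial momenta to final positions is a local diffeomorphism there. If a level $E$ contains only nondegenerate critical points then, for small $\eta>0$, the homology of the sublevel $E+\eta$ relative to the sublevel $E-\eta$ has one generator for each of them, in degree equal to its Morse index.
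\end{itemize}

\subsection{The number $b$}\label{ss22}

Let $d$ be the order of the torsion subgroup of $\pi_1(G)$, and fix a complement $\Gamma$ of this subgroup. Let $\mathcal P$ be the group of $H^1$ paths $\gamma:[0,1]\to G$ with $\gamma(0)=1$. Let $\cL\subset\mathcal P$ be the subgroup of loops whose class lies in $\Gamma$, and $\cL_0$ its identity component. The Pontryagin ring
\[
R=H_*(\cL)=\Q[\Gamma]\otimes H_*(\cL_0)
\]
is a commutative domain, since $H_*(\cL_0)$ is a polynomial algebra on generators of even degree \cite{Bo,MM}. The \emph{rank} of an $R$-module is the maximal number of $R$-independent elements.

For a space $Z$ with a continuous map $h:Z\to G$ put
\[
Y(Z)=\{(z,\gamma)\in Z\times\mathcal P:\ \gamma(1)=h(z)\}.
\]
For spaces of curves, $h$ is always $\hol$. The space $Y(Z)$ is a fibre bundle over $Z$. The group $\cL$ acts on it by $\gamma\mapsto\ell\gamma$, making it a principal $\cL$-bundle over a $d$-sheeted covering $Z'$ of $Z$. In particular $H_*(Y(Z))$ is an $R$-module.

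\begin{definition}
$b=d^{-1}\rk H_*(Y(X))$.
\end{definition}

A change of frames changes $\hol$ by a homotopy, so it does not affect $b$. The formula
\begin{equation}\label{lift}
y(t)=p_c(t)\,\gamma(t)^{-1},\qquad \omega(\dot y)=-\dot\gamma\gamma^{-1},
\end{equation}
identifies $Y(\cN)$ with the manifold of all $H^1$ curves in the Kaluza--Klein bundle $P_0$ from $p_0$ to $p_1$.

\begin{proposition}\label{pb}
Let $x_0\ll x_1$.
\begin{itemize}
\item[(1)] If $P$ is monopole-free then $b=d^{-1}\dim H_*(X')\geq d^{-1}\dim H_*(X)>0$. If also $d=1$, then $b=\dim H_*(X)$.
\item[(2)] If $G=U(1)$, then $b$ is the sum of the Novikov numbers \cite{No} of $X$ for the class $[\hol]\in H^1(X;\Z)$.
\item[(3)] If $X$ has the homotopy type of a finite complex, then $b\geq|\chi(X)|$ for any bundle.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The boundary maps $\pi_{j+1}(M)\to\pi_j(G)$, $j\geq1$, are induced by the classifying map, and characteristic classes detect the non-torsion elements of $\pi_*(BG)$. By (\ref{mf}) the boundary maps have torsion images. So the inclusion of a fibre $G\to P$ is injective on $\Gamma$ and on the rational homotopy groups. By the Milnor--Moore theorem \cite{MM}, the rational homology of the identity component of a loop space is the enveloping algebra of its rational homotopy. The Poincar\'e--Birkhoff--Witt theorem then shows that $H_*(\cL_0)\to H_*(\Omega P)$ is injective.

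Formula (\ref{lift}) maps $Y(X)$ to the space of paths in $P$ from $p_0$ to $p_1$, which is homotopy equivalent to $\Omega P$. On each $\cL$-orbit this is, up to homotopy and inversion, the map induced by $G\to P$. Hence $\Gamma$ permutes the components of $Y(X)$ freely, and each component is a principal $\cL_0$-bundle over a component of $X'$ whose fibre injects in homology. By the Leray--Hirsch theorem its Serre spectral sequence degenerates. So $H_*(Y(X))$ has a filtration with graded module $H_*(X')\otimes R$. Finally, $H_*(X')\to H_*(X)$ is onto because the covering is finite.

(2) Here $Y(X)$ is homotopy equivalent to the infinite cyclic covering defined by $\hol$, and $R=\Q[\Z]$. The rank in question is the definition of the total Novikov number.

(3) Since $R$ lies in even degrees, the ranks of the even and odd parts of $H_*(Y(X))$ are defined. Adding the cells of $X'$ one at a time, their difference is seen to be $\chi(X')=d\,\chi(X)$.
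\end{proof}

\subsection{A Weyl law}\label{ss23}

Call $k:\fg\to\R$ \emph{admissible} if it is smooth and $\Ad$-invariant, has positive definite Hessian, and equals $|a|^2/2$ outside a compact set. Then $\nabla k$ is an equivariant diffeomorphism of $\fg$ and $[\nabla k(a),a]=0$. For $\eps>0$ and $E\in\R$ put
\[
e(\gamma)=\int_0^1k(\eps\dot\gamma\gamma^{-1})\,\dd t,\qquad
w_k(E)=\frac{\vol\{\mu\in\ft:k(\mu)<E\}}{d\,\vol(\ft/\Lambda)} .
\]
The function $w_k$ is continuous. From the invariance of $k$ and $|\nabla k(a)|\leq C(1+|a|)$ we obtain
\begin{equation}\label{cost}
|e(\gamma_1\gamma\gamma_2)-e(\gamma)|\leq C\eps\qquad(\eps\leq1),
\end{equation}
whenever $e(\gamma)$ is bounded and $\gamma_1,\gamma_2$ stay in an $H^1$-bounded set.

Fix $\Theta_0\in\ft$ such that $\exp\Theta_0$ generates a dense subgroup of $T$. Put $\gamma_0(t)=\exp t\Theta_0$ and $\cL^E=\{\ell\in\cL:e(\ell\gamma_0)<E\}$. The next lemma is Bott's \cite{Bo} when $k$ is quadratic.

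\begin{lemma}\label{lbott}
The map $H_*(\cL^E)\to R$ is injective, and its image $R^E$ satisfies
\[
\lim_{\eps\to0}\eps^r\dim R^E=w_k(E).
\]
\end{lemma}

\begin{proof}
Consider $e$ on $\cL\gamma_0$, which is a union of components of the space of paths from $1$ to $\exp\Theta_0$. For $a=\dot\gamma\gamma^{-1}$, the Euler--Lagrange equation says that $\nabla k(\eps a)$, and so $a$, is constant. Thus the critical points are the paths $\exp t\Theta$ with $\Theta\in\Theta_0+\Lambda_0$, where $\Lambda_0\subset\Lambda$ is the preimage of $\Gamma$ and has index $d$. Their values are $k(\eps\Theta)$. They are nondegenerate because $\exp$ is regular at $\Theta$.

The torus $T$ acts by conjugation, preserving $e$ and fixing each critical point. The Hessian is positive definite on the $T$-fixed variations, which are the $\ft$-valued ones. So its negative space is a real representation of $T$ without fixed vectors, and has even dimension. By (M2), $e$ is a perfect Morse function. Hence $H_*(\cL^E)$ injects, and its dimension is the number of $\Theta\in\Theta_0+\Lambda_0$ with $k(\eps\Theta)<E$.
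\end{proof}

Let $Y\subset Y(Z)$ be $\cL$-invariant and let $\Phi:Z\to\R$ be continuous (zero unless stated otherwise). Denote by $V^E(Y)\subset H_*(Y)$ the image of the homology of $Y\cap\{\eps\Phi+e<E\}$.

\begin{lemma}\label{llower}
If a submodule $\mathcal Z\subset H_*(Y)$ contains $j$ independent elements, then
\[
\liminf_{\eps\to0}\eps^r\dim(\mathcal Z\cap V^E(Y))\geq j\,w_k(E).
\]
\end{lemma}

\begin{proof}
The elements $\zeta_1,\dots,\zeta_j$ are carried by a compact subset of $Y$. Let $E'<E$. By (\ref{cost}), for small $\eps$ the elements of $\cL^{E'}$ map this set into $\{\eps\Phi+e<E\}$. So $\mathcal Z\cap V^E(Y)$ contains $R^{E'}\zeta_1\oplus\dots\oplus R^{E'}\zeta_j$. Apply Lemma \ref{lbott} and let $E'\to E$.
\end{proof}

\begin{proposition}\label{pupper}
Let $K$ be a finite simplicial complex with a map to $G$, and $Y=Y(K)$. Then $H_*(Y)$ has finite rank and, for every $R$-linear map $\psi$ defined on it,
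\begin{equation}\label{upper}
\limsup_{\eps\to0}\eps^r\dim\psi(V^E(Y))\leq\rk(\im\psi)\,w_k(E).
\end{equation}
\end{proposition}

\begin{proof}
We prove the statement for the part $Y_A$ of $Y(K)$ lying over a subcomplex $A$ of $K'$, by induction on the number of simplices. The empty case is trivial. It suffices to treat $\psi=\mathrm{id}$, since the general case follows by applying Lemma \ref{llower} to $\ker\psi$.

Let $A=A_0\cup D$, where $D$ is a maximal simplex with interior $D^\circ$ and centre $o$, and put $A_1=A\setminus\{o\}$. A section over $D$ gives an equivariant homeomorphism $Y_D\cong D\times\cL$. By (\ref{cost}), under it $e$ differs from $e(\ell\gamma_0)$ by $O(\eps)$ on bounded sublevels. The radial deformation of $A_1$ onto $A_0$ lifts equivariantly through this homeomorphism, and changes $e$ by $O(\eps)$. We get an exact sequence of $R$-modules
\[
H_*(Y_{A_0})\xrightarrow{\ i\ }H_*(Y_A)\xrightarrow{\ q\ }H_*(Y_A,Y_{A_1})\cong R .
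\]
Put $\iota=0$ if $q=0$, and $\iota=1$ otherwise. As $R$ is a domain, $\rk H_*(Y_A)=\rk(\im i)+\iota$.

Fix $E<E_1<E_2<E_3$, and let a superscript denote the sublevel of $e$. For small $\eps$,
\[
Y_{D^\circ}^{E}\subset D^\circ\times\cL^{E_1}\subset Y_{D^\circ}^{E_2}.
\]
By excision, the map $H_*(Y_A^E,Y_{A_1}^E)\to H_*(Y_A^{E_2},Y_{A_1}^{E_2})$ therefore factors through
\[
H_*(D^\circ,D^\circ\setminus\{o\})\otimes H_*(\cL^{E_1})\cong R^{E_1},
\]
which injects into $R$ by Lemma \ref{lbott}. This has two consequences. First, $q(V^E(Y_A))\subset R^{E_1}$. Second, a class of $H_*(Y_A^E)$ annihilated by $q$ vanishes in $H_*(Y_A^{E_2},Y_{A_1}^{E_2})$. It thus comes from $Y_{A_1}^{E_2}$ and, after the radial deformation, from $Y_{A_0}^{E_3}$. Hence
\[
\dim V^E(Y_A)\leq\dim i(V^{E_3}(Y_{A_0}))+\iota\dim R^{E_1}.
\]
Apply the induction hypothesis with $\psi=i$, and let $E_3\to E$.
\end{proof}

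\section{Connectedness through solutions of the Wong equations}\label{s3}

\subsection{The equations and the endpoint map}\label{ss31}

For $p\in P$ over $x\in M$ and $Q\in\fg$, the curvature gives a $2$-form $F^Q_p=\langle Q,F_p\rangle$ on $T_xM$. Define $\hat F^Q_p$ by $g(v,\hat F^Q_pv')=F^Q_p(v,v')$. A solution of the \emph{Wong equations} consists of a future-directed timelike curve $\sigma$, a horizontal lift $p$ of it and a constant $Q\in\fg$, such that
\begin{equation}\label{wong}
D_s\frac{\dd\sigma}{\dd s}=\hat F^Q_{p(s)}\frac{\dd\sigma}{\dd s},
\end{equation}
where $s$ is proper time. The colour is the parallel section $[p,Q]$ of the adjoint bundle. For solutions issuing from $x_0$ we always start $p$ at $p_0$. A connecting solution is then returning if and only if $\Ad_{\hol(c)}Q=Q$.

For $G=U(1)$, equation (\ref{wong}) is the LFE with $q/m=Q$. More generally, since $H^2(S;\R)$ is spanned by integral classes, every closed $2$-form on $M$ is of the form $F^Q$ for some torus bundle. So all electromagnetic fields are included.

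To incorporate the lightlike limit, consider the closed hemisphere
\[
\Sigma=\{(v,m)\in T_{x_0}M\times[0,\infty):\ \dd t(v)=1,\ g(v,v)=m^2\}.
\]
For $(v,m)\in\Sigma$ and $Q\in\fg$, solve $D_{\sigma'}\sigma'=m\hat F^Q_p\sigma'$ with initial velocity $v$. For $m>0$ we obtain all the solutions of (\ref{wong}) from $x_0$, up to parametrization. For $m=0$ we obtain the lightlike geodesics, whatever $Q$ is. With $t$ as parameter and $\xi\in T^*S$ the spatial momentum, the equation reads
\begin{equation}\label{ham}
\dot c=\partial_\xi H_m,\qquad\dot\xi=-\partial_zH_m-mF^Q_p(\,\cdot\,,\dot\sigma),\qquad H_m=\beta\sqrt{m^2+|\xi|^2}.
\end{equation}
By Gronwall's inequality $m^2+|\xi|^2$ stays bounded and away from zero on $[0,1]$. So we have a smooth map
\[
\cE:\Sigma\times\fg\to S,\qquad\cE(v,m,Q)=c(1).
\]

\begin{lemma}\label{lcompact}
Let $x_1$ be off the light cone of $x_0$. For each $\kappa$, the connecting solutions with $|Q|\leq\kappa$ form a compact set, on which $1-f^2$ has a positive lower bound.
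\end{lemma}

\begin{proof}
The set $\cE^{-1}(z_1)\cap\{|Q|\leq\kappa\}$ is compact and does not meet $\{m=0\}$.
\end{proof}

\subsection{Nondegenerate solutions}\label{ss32}

The set $Z_\cO=\{(Q,h)\in\cO\times G:\Ad_hQ=Q\}$ is a manifold of dimension $\dim G$. Define a map between manifolds of equal dimension by
\[
\Exp_\cO:(\Sigma\setminus\partial\Sigma)\times Z_\cO\to P|_{t=1},\qquad(v,m,Q,h)\mapsto p(1)h^{-1}.
\]
The returning solutions with charge in $\cO$ are exactly the preimages of $p_1$, and for them $h=\hol(c)$. Such a solution is \emph{nondegenerate} if it is a regular point of $\Exp_\cO$. By Sard's theorem, for almost every $p_1\in P|_{t=1}$ all of them are nondegenerate. Off the light cone they are then finite in number, by Lemma \ref{lcompact}.

For a flat connection on Minkowski spacetime, the returning solutions correspond to the fixed points of a rotation of $\cO$. For generic frames there are $\chi(\cO)=\dim H_*(\cO)$ of them, so (\ref{main}) is sharp.

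\subsection{Earlier work on (Q), and the origin of the method}\label{ss33}

For exact abelian fields and fixed $q/m$, existence off the light cone is due to Minguzzi \cite{Mi}, following Caponio and Minguzzi \cite{CM}. The proof maximizes the action by means of lightlike geodesics of a Kaluza--Klein metric. In \cite{MS} the maximization is carried out in each causal homotopy class, and existence is asserted for all $x_0\ll x_1$. Theorem \ref{tA} recovers this only off the caustic. The argument of \cite[Sect.~5.1]{MS} passes from the absence of conjugate points before $x_1$ to maximality up to $x_1$ itself. We do not see how to justify this step when $x_1$ is conjugate, and we use no result of that paper.

The Morse theory of \cite{CMP} concerns an equation in which $q/m$ is not prescribed. A non-smooth critical point theory for the LFE in Minkowski spacetime is developed in \cite{ABT}. For non-abelian groups we know of no earlier general existence or multiplicity theorem for (Q).

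Several ideas used here have antecedents. Wong trajectories are projections of geodesics of the bundle \cite{Ke}, and they arise as extremals with prescribed holonomy, the colour being a Lagrange multiplier \cite{Mo}. Critical point theory on the bundle was used for closed magnetic geodesics in \cite{AsS}. Functionals on loop groups other than the energy were studied by Savelyev \cite{Sa}. The use of a Weyl law to force critical points into the support of a perturbation comes from Irie \cite{Ir} and Irie, Marques and Neves \cite{IMN}. The description of causal curves by their spatial routes goes back to Uhlenbeck \cite{Uh}.

\section{Morse theory on the Kaluza--Klein bundle}\label{s4}

Throughout this section $x_1\in I^+(x_0)$ is off the light cone of $x_0$.

\subsection{A relaxed proper time}\label{ss41}

Fix a smooth concave function $\vartheta:\R\to\R$ which equals $\sqrt u$ for $u\geq1$, is at least $\sqrt u$ on $[0,1]$, and is affine for $u\leq1/2$. For $0<\delta<1$ put
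\[
L_\delta=-\beta\,\delta\,\vartheta\Big(\frac{1-f^2}{\delta^2}\Big),\qquad
A_\delta(c)=\int_0^1L_\delta(t,c,\dot c)\,\dd t,\qquad
\cB_a=\{c\in\cN:A_\delta(c)<a\}.
\]
This Lagrangian satisfies the assumptions of Subsection \ref{ss21}. It equals $-\beta\sqrt{1-f^2}$ where $1-f^2\geq\delta^2$, and it is not larger than that where $f\leq1$. Since $\vartheta(u)\leq(1+u)/2$,
\begin{equation}\label{below}
L_\delta/\beta\ \geq\ -\delta-\sqrt{(1-f^2)_+}+\frac{(f^2-1)_+}{2\delta}.
\end{equation}
Thus $A_\delta\geq-C$ and, with $C$ independent of $\delta$,
\begin{equation}\label{excess}
A_\delta(c)\leq2\quad\Longrightarrow\quad\int_0^1(f^2-1)_+\,\dd t\leq C\delta .
\end{equation}
The \emph{relaxed equation} with charge $Q$ is
\[
\frac{\dd}{\dd t}\partial_vL_\delta=\partial_zL_\delta-F^Q_p(\,\cdot\,,\dot\sigma).
\]
Where $1-f^2>\delta^2$ it is equivalent to (\ref{wong}).

\begin{lemma}\label{lapriori}
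Given $\kappa$, the following holds for all small $\delta$. The connecting solutions of the relaxed equation with $|Q|\leq\kappa$ and $A_\delta\leq2$ are exactly the connecting solutions of (\ref{wong}) with $|Q|\leq\kappa$, and they satisfy $1-f^2>\delta^2$.
\end{lemma}

\begin{proof}
One inclusion follows from Lemma \ref{lcompact}. For the other, suppose that there are relaxed solutions as in the statement, with $\delta\to0$, on which $u=(1-f^2)/\delta^2$ is at most $1$ somewhere.

The momentum $\xi=\partial_vL_\delta$ has norm $|\xi|=2f\vartheta'(u)/\delta$. Here $\vartheta'$ is bounded, and $\vartheta'\geq1/2$ for $u\leq1$. The Hamiltonian is $\beta\tilde H$, where $\tilde H=f|\xi|+\delta\vartheta(u)$ is a function of $|\xi|$ with derivative $f$. The equations are
\begin{equation}\label{relham}
\dot c=\beta f\,\xi^\sharp/|\xi|,\qquad
\dot\xi=-\tilde H\,\partial_z\beta-\beta f\,\partial_z|\xi|-F^Q_p(\,\cdot\,,\dot\sigma).
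\end{equation}
We have $|\delta\vartheta(u)|\leq1+C(f^2-1)_+/\delta$, and $|\xi|\geq f/\delta$ where $u\leq1$. Therefore $|\tilde H|\leq C(1+f|\xi|)$, and
\[
\Big|\frac{\dd}{\dd t}|\xi|\Big|\leq C(1+f)(1+|\xi|).
\]
By (\ref{excess}) $\int f$ is bounded, so $\max(1+|\xi|)\leq C\min(1+|\xi|)$. At a time when $u\leq1$ we have $|\xi|\geq1/(2\delta)$. At a time when $f\leq2$, which exists by (\ref{excess}), we have $|\xi|\leq C/\delta$. Hence
\[
C^{-1}\leq\delta|\xi|\leq C\quad\text{on }[0,1].
\]
It follows that $f$ is bounded. It also follows that $f\geq1-o(1)$, because $|\xi|=f/\sqrt{1-f^2}$ where $u\geq1$. With (\ref{excess}) this gives $f\to1$ and $\delta\tilde H-\delta|\xi|\to0$ in $L^1$.

By (\ref{relham}) the curves $(c,\delta\xi)$ are uniformly Lipschitz, so a subsequence converges uniformly. Passing to the limit in the integrated equations, we obtain a solution of (\ref{ham}) with $m=0$ and nowhere vanishing momentum. This is a lightlike geodesic from $x_0$ to $x_1$, a contradiction.
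\end{proof}

\begin{lemma}\label{lrank}
Let $\rho_0\leq\rk H_*(Y(X))$ be an integer. For all small $\delta$, the inclusion $\cB_1\subset\cB_2$ is a homotopy equivalence and $\rk H_*(Y(\cB_1))\geq\rho_0$.
\end{lemma}

\begin{proof}
For $c\in\cN$ solve $\dot\alpha=f(\alpha,c,\dot c)$, $\alpha(0)=0$. Then $\alpha(1)$ is the time at which light arrives at $z_1$ along the route $c$. It depends continuously on $c$ and is invariant under reparametrizations. Let $\cT\subset\cN$ be the open set where $\alpha(1)<1$. It contains $X$, and we claim that $X\to\cT$ is a weak homotopy equivalence.

The set $\cT$ is weakly equivalent to its subspace $\cT^1$ of $C^1$ curves \cite{Pa}. Given $c\in\cT^1$ and a continuous function $j>0$ on $[0,1]$, there is a unique constant $\nu>0$ for which the solution of
\[
\dot\alpha_j=f(\alpha_j,c,\dot c)+\nu j,\qquad\alpha_j(0)=0,
\]
has $\alpha_j(1)=1$. Then $\alpha_j$ is a diffeomorphism of $[0,1]$ and $c\circ\alpha_j^{-1}\in X$. The choice $j=1$ defines a map $\cT^1\to X$. It is homotopic to the identity within $\cT^1$, by interpolating linearly between $\alpha_1$ and the identity. For $c\in X$ the choice $j=1-f(t,c,\dot c)$ gives $\alpha_j(t)=t$, and interpolating between the two choices of $j$ gives a homotopy within $X$. This proves the claim.

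Take $\rho_0$ independent classes of $H_*(Y(X))$. They are carried over a compact set $X_0\subset X$. Choose $\eta>0$ smaller than the Lorentzian lengths of all the curves in $X_0$ and of all the connecting timelike geodesics (Lemma \ref{lcompact}). Then $X_0\subset\cB_{-\eta}$. By Lemma \ref{lapriori} with $Q=0$, $A_\delta$ has no critical values in $[-\eta,2]$ for small $\delta$. So the inclusions $\cB_{-\eta}\subset\cB_1\subset\cB_2$ are homotopy equivalences.

It remains to see that $\cB_{-\eta}\subset\cT$, for then our classes, being independent in $H_*(Y(\cT))$, are independent in $H_*(Y(\cB_{-\eta}))$. Let $c\in\cB_{-\eta}$ and write $f=f(t,c,\dot c)$. For small $\delta$, (\ref{below}), (\ref{excess}) and the Cauchy--Schwarz inequality give
\[
\int_0^1(1-f)_+\geq\eta^2/C,\qquad\int_0^1(f-1)_+\leq C\delta .
\]
The function $t-\alpha(t)$ satisfies a linear equation $\frac{\dd}{\dd t}(t-\alpha)=1-f+\varpi\,(t-\alpha)$ with $|\varpi|\leq C|\dot c|$, and $\int|\dot c|$ is bounded. Hence
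\[
1-\alpha(1)=\int_0^1\exp\Big(\int_t^1\varpi\Big)(1-f)\,\dd t\geq\eta^2/C-C\delta>0 .\qedhere
\]
\end{proof}

\subsection{The functional and its Weyl law}\label{ss42}

Fix $\delta$ so that $\cB_1\subset\cB_2$ is a homotopy equivalence. Fix a smooth $\varphi:(-\infty,1)\to\R$ with $\varphi(a)=a$ for $a\leq0$, $\varphi'\geq1$, and $\varphi(a)\to\infty$ as $a\to1$. For admissible $k$ define
\begin{equation}\label{functional}
\cA(c,\gamma)=\eps\,\varphi(A_\delta(c))+e(\gamma)\qquad\text{on }Y(\cB_1).
\end{equation}
By (\ref{lift}), for each constant $\nu\geq1$ the functional $\eps\nu A_\delta+e$ is a Lagrangian action on $P_0$ as in Subsection \ref{ss21}. On a sublevel of $\cA$ the function $A_\delta$ stays away from $1$, so $\varphi'$ is bounded. Hence closed sublevels are complete, and every Palais--Smale sequence of $\cA$ has a subsequence which is a Palais--Smale sequence for one of those actions. Thus $\cA$ satisfies the Palais--Smale condition.

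Let $(c,\gamma)$ be a critical point, and put $a=\dot\gamma\gamma^{-1}$ and $Q=\nabla k(\eps a)$. Variations of $\gamma$ alone show, as in Lemma \ref{lbott}, that $a$ and $Q$ are constant. So
\begin{equation}\label{crit}
\gamma(t)=\exp ta,\qquad\hol(c)=\exp a,\qquad\Ad_{\gamma(t)}Q=Q .
\end{equation}
A horizontal variation of $y=p_c\gamma^{-1}$, projecting to a field $J$ along $c$, changes $a$ by $-F_y(J,\dot\sigma)$. By (\ref{crit}), $F^Q_y=F^Q_{p_c}$. Therefore $c$ solves the relaxed equation with charge $Q/\varphi'(A_\delta(c))$.

Suppose that $|Q|\leq\kappa$ and that Lemma \ref{lapriori} applies. Then $c$ is timelike and $A_\delta(c)<0$, so $\varphi'=1$. Thus \emph{$(c,Q)$ is a returning solution of (\ref{wong})}. Near this critical point $\cA$ is the Lagrangian action $\eps A_\delta+e$, so (M2) can be used. Conversely, a connecting solution with $|Q|\leq\kappa$ and $\hol(c)=\exp a$, where $Q=\nabla k(\eps a)$, gives a critical point.

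\begin{proposition}\label{pweyl}
The rank $\rho$ of $H_*(Y(\cB_1))$ is finite. If $n_k(E)$ is the dimension of the image of $H_*(\{\cA<E\})$ in $H_*(Y(\cB_1))$, then
\[
\lim_{\eps\to0}\eps^r n_k(E_\eps)=\rho\,w_k(E)\qquad\text{whenever }E_\eps\to E .
\]
\end{proposition}

\begin{proof}
By monotonicity and the continuity of $w_k$ we may take $E_\eps=E$. The lower bound is Lemma \ref{llower} with $\Phi=\varphi\circ A_\delta$. For the upper bound we deform $\cB_1$ into a finite complex.

Take a large integer $J$ and put $t_j=j/J$. For $c\in\cB_1$ and $\tau\in[0,1]$, let $c^\tau$ be obtained by replacing each arc $c|_{[t_j,t_j+\tau/J]}$ with the shortest $g_0$-geodesic between its ends. Since $\cB_1$ is bounded in $H^1$, the arcs have length $O(J^{-1/2})$, and this is a well-defined homotopy.

In normal coordinates at $c(t_j)$, the new velocity is the mean of the old one. Freezing $(t,z)$ at $(t_j,c(t_j))$ changes $L_\delta$ by $o(1)(1+|v|^2)$ as $J\to\infty$. By Jensen's inequality, $A_\delta(c^\tau)\leq A_\delta(c)+o(1)$ uniformly. In a local gauge whose potential vanishes at $(t_j,c(t_j))$, the parallel transport along either arc differs from the identity by $O(J^{-1/2})$ times the length of the arc. Adding over $j$, we get $\hol(c^\tau)=\hol(c)\exp\zeta$, with $\zeta=\zeta(c,\tau)$ continuous and uniformly small.

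Fix $J$ so large that $A_\delta(c^\tau)\leq3/2$. The curves $c^1$ then form a relatively compact subset of the finite-dimensional manifold of broken geodesics in $\cB_2$. So they lie in a compact triangulated submanifold $K\subset\cB_2$. The homotopy lifts to the $\cL$-equivariant homotopy
\[
(c,\gamma)\mapsto(c^\tau,\gamma(t)\exp t\zeta).
\]
Therefore the isomorphism $H_*(Y(\cB_1))\to H_*(Y(\cB_2))$ factors through the map $\psi:H_*(Y(K))\to H_*(Y(\cB_2))$ induced by inclusion. In particular $\rho=\rk(\im\psi)$ is finite. On $\{\cA<E\}$ we have $e<E+C\eps$. By (\ref{cost}), for any $E'>E$ and small $\eps$, the image of $H_*(\{\cA<E\})$ in $H_*(Y(\cB_2))$ is contained in $\psi(V^{E'}(Y(K)))$. Proposition \ref{pupper} concludes the proof.
\end{proof}

\subsection{The counting result}\label{ss43}

We first prove Theorem \ref{tC} for regular orbits $\cO\cong G/T$, for which $\dim H_*(\cO)=|W|$. The case $N=0$ is allowed.

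\begin{proposition}\label{pregular}
If $\cO$ is regular and has $N$ returning solutions, all nondegenerate, then $N\geq|W|\,b$.
\end{proposition}

\begin{proof}
\emph{Step 1: choices.} Take $\lambda_0\in\cO\cap\ft$. For regular $\lambda\in\ft$, the manifold $Z_{\cO}$ of the orbit of $\lambda$ is $G/T\times T$, through $(uT,h)\mapsto(\Ad_u\lambda,uhu^{-1})$. By Lemma \ref{lcompact} and the implicit function theorem, there is a closed ball $U\subset\ft$, of centre $\lambda_0$ and radius $2r_0$, contained in an open Weyl chamber and with the following property. For $\lambda\in U$, the orbit of $\lambda$ has exactly $N$ returning solutions. They are nondegenerate and depend smoothly on $\lambda$. The $i$-th one has
\[
Q=\Ad_{u_i}\lambda,\qquad\hol=u_i\exp(\theta_i(\lambda))\,u_i^{-1},
\]
with $u_i=u_i(\lambda)\in G$ and $\theta_i:U\to\ft$ smooth.

Let $U_0$ be the concentric open ball of radius $r_0$. Choose a smooth invariant function $B\geq0$ on $\fg$, not identically zero, supported in $\Ad_GU_0$. Take it so small in $C^2$ that the functions
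\[
k_\tau(a)=|a|^2/2-\tau B(a),\qquad\tau\in[0,1],
\]
are admissible and $\nabla k_\tau(U)\subset U$. Choose $\mu_0\in U_0\setminus\{0\}$ with $B(\mu_0)>0$, and put
\[
E=|\mu_0|^2/2,\qquad\Delta=\{\mu\in U:\ k_1(\mu)\leq E\leq k_0(\mu)\}.
\]
The compact set $\Delta$ has positive volume, and
\begin{equation}\label{dw}
w_{k_1}(E)-w_{k_0}(E)=\frac{|W|\vol\Delta}{d\,\vol(\ft/\Lambda)} .
\end{equation}

Let $\cA_\tau$ be the functional (\ref{functional}) for $k_\tau$. Since $A_\delta\geq-C$, a critical point with value at most $E+1$ has $k_\tau(\eps a)\leq E+2$ for small $\eps$. Hence $|Q|\leq\kappa$, with $\kappa$ independent of $\delta,\eps,\tau$. Enlarge $\kappa$ so that it bounds $U$. Fix an integer $\rho_0\leq d\,b$, and then $\delta$ as in Lemmas \ref{lapriori} and \ref{lrank}. From now on only $\eps$ tends to zero.

The critical values of $\cA_0$ below $E+1$ form a null set. Indeed, near any of these critical points, the solutions of the Euler--Lagrange equation issuing from $p_0$ can be corrected near $t=1$ so as to end at $p_1$. This gives a smooth finite-dimensional family containing all the nearby critical points, to which Sard's theorem applies. Choose a regular value $E_\eps\in(E,E+\eps)$ of $\cA_0$. By Proposition \ref{pweyl}, Lemma \ref{lrank} and (\ref{dw}),
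\begin{equation}\label{gain}
\lim_{\eps\to0}\eps^r\big(n_{k_1}(E_\eps)-n_{k_0}(E_\eps)\big)\ \geq\ \rho_0\,\frac{|W|\vol\Delta}{d\,\vol(\ft/\Lambda)} .
\end{equation}

\emph{Step 2: the critical points at the level $E_\eps$.} Call \emph{crossing} a pair formed by $\tau\in[0,1]$ and a critical point of $\cA_\tau$ with value $E_\eps$. At a crossing $B(\eps a)>0$. Otherwise $\nabla B(\eps a)=0$ as well, and the point would be critical for $\cA_0$ with the same value.

So $\eps a=\Ad_u\mu$ with $\mu\in U_0$, and $Q=\Ad_u\lambda$ with $\lambda=\nabla k_\tau(\mu)\in U$. The underlying returning solution is the $i$-th one for some $i$. Then (\ref{crit}) says that, for some $l\in\Lambda$,
\begin{equation}\label{fix}
\mu=\eps\big(l+\theta_i(\nabla k_\tau(\mu))\big).
\end{equation}
In particular $\eps l$ is within $O(\eps)$ of $U_0$.

For such $(i,l)$ and small $\eps$, the right-hand side of (\ref{fix}) is a contraction of $U$, for every $\tau\in[0,1]$. Its unique fixed point $\mu_{il}(\tau)$ is smooth in $\tau$, and gives a smooth family $y_{il}(\tau)$ of critical points of $\cA_\tau$.

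These critical points are nondegenerate. To see it, use $(v,m,uT,\mu)$ as coordinates for the initial momenta. The final position is the value of $\Exp$, for the orbit of $\lambda=\nabla k_\tau(\mu)$, at $(v,m,uT,\exp(\mu/\eps))$. Since the $i$-th solution is nondegenerate, a vector in the kernel of the differential must be tangent to the $i$-th family of returning solutions, and so is determined by its $\mu$-component. This component solves the linearization of (\ref{fix}), and therefore vanishes.

Finally,
\[
\frac{\dd}{\dd\tau}\cA_\tau(y_{il}(\tau))=-B(\mu_{il}(\tau))\leq0,
\]
with strict inequality at a crossing. So each $(i,l)$ gives at most one crossing. At a crossing, $k_\tau(\mu)=E+O(\eps)$ and $\eps l=\mu+O(\eps)$. Hence $\eps l$ lies in any given neighbourhood of $\Delta$ when $\eps$ is small. The total number $\nu_\eps$ of crossings thus satisfies
\begin{equation}\label{cross}
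\limsup_{\eps\to0}\eps^r\nu_\eps\ \leq\ N\,\frac{\vol\Delta}{\vol(\ft/\Lambda)} .
\end{equation}

\emph{Step 3: comparison.} Fix a small $\eps$ and $\tau_0\in[0,1]$, and suppose that there are $j\geq0$ crossings at $\tau_0$. By (M2), for small $\eta>0$,
\[
n_{k_{\tau_0}}(E_\eps+\eta)-n_{k_{\tau_0}}(E_\eps-\eta)\leq j .
\]
For $\tau$ close to $\tau_0$ we have $|\cA_\tau-\cA_{\tau_0}|<\eta$, so $n_{k_\tau}(E_\eps)$ lies between these two numbers. Thus the function $\tau\mapsto n_{k_\tau}(E_\eps)$ is locally constant away from the crossings, and changes by at most $j$ near $\tau_0$. Therefore
\[
n_{k_1}(E_\eps)-n_{k_0}(E_\eps)\leq\nu_\eps .
\]
Now (\ref{gain}) and (\ref{cross}) give $N\geq|W|\rho_0/d$. As $\rho_0\leq d\,b$ was arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
Let $\cO$ be any orbit, with $N\geq0$ returning solutions, all nondegenerate. The stabilizers $G_Q$, $Q\in\cO$, are connected and of rank $r$. If $W_Q$ is their Weyl group, then $\dim H_*(\cO)=|W|/|W_Q|$. By Proposition \ref{pregular}, it suffices to find a regular orbit with exactly $|W_Q|N$ returning solutions, all nondegenerate.

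We may assume that the holonomy of each of the $N$ solutions is a regular element of the corresponding $G_Q$. Indeed, near each solution the set $\{\cE=z_1\}$ in the domain of $\Exp_\cO$ is mapped diffeomorphically onto a neighbourhood of $p_1$ in its fibre. That set is invariant under $(Q,h)\mapsto(Q,hh')$, $h'\in G_Q$, so the points with $h$ regular in $G_Q$ are open and dense in it. It is then enough to move $p_1$ slightly in its fibre, which changes neither $N$ nor $b$.

Fix one solution, with charge $Q$, and let $\fg_Q$ be the Lie algebra of $G_Q$. The elements of $\fg$ near $Q$ can be written uniquely as $\Ad_{\exp\zeta}(Q+\mu)$, with small $\zeta\in\fg_Q^\perp$ and $\mu\in\fg_Q$. The stabilizer of $Q+\mu$ is that of $\mu$ in $G_Q$. For the trajectory with data $(v,m,\Ad_{\exp\zeta}(Q+\mu))$, consider the equation
\[
p(1)\exp(\zeta)\,h^{-1}\exp(-\zeta)=p_1,\qquad h\in G_Q .
\]
For $\mu=0$ it is $\Exp_\cO=p_1$ in local coordinates. So for small $\mu$ it has a unique nearby solution $(v,m,\zeta,h)$, smooth in $\mu$. This solution is returning if and only if $\Ad_{h(\mu)}\mu=\mu$.

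Take $\lambda\in\cO\cap\ft$ and a regular $\lambda'\in\ft$. For small $\tau>0$ the orbit $\cO_\tau$ of $\lambda+\tau\lambda'$ is regular. It meets the slice $Q+\fg_Q$, near $Q$, in a set $Q+\tau\cO'$, where $\cO'$ is a fixed regular orbit of $G_Q$. Writing $\mu=\tau\mu'$, the returning condition becomes
\[
\Ad_{h(\tau\mu')}\mu'=\mu',\qquad\mu'\in\cO' .
\]
For $\tau=0$ this is the fixed point equation for a regular element of $G_Q$, which has exactly $|W_Q|$ solutions, all nondegenerate. The same then holds for small $\tau$. A vector in the kernel of $\dd\Exp_{\cO_\tau}$ solves the linearizations of the last two displayed equations, so these returning solutions are nondegenerate. By Lemma \ref{lcompact}, for small $\tau$ every returning solution for $\cO_\tau$ is close to one of the original $N$. This proves (\ref{main}).

If there is no returning solution, the nondegeneracy hypothesis holds trivially, and (\ref{main}) gives $b=0$. This is the last assertion.
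\end{proof}

\section{Existence of timelike solutions on the light cone}\label{s5}

We need a first variation formula. Consider a one-parameter family of metrics (\ref{split}) in which only $\beta$ varies, and a family of lightlike geodesics $(c,\xi)$ issuing from $x_0$. Denote by a prime the derivative with respect to the parameter. Since $H_0=\beta|\xi|$ is homogeneous of degree one in $\xi$, equation (\ref{ham}) and Euler's identity give $\frac{\dd}{\dd t}\,\xi(c')=\beta'|\xi|$. Hence
\begin{equation}\label{gauss}
\xi(1)\big(c'(1)\big)=\int_0^1\beta'\,|\xi|\,\dd t .
\end{equation}

\begin{proof}[Proof of Theorem \ref{tA}]
Suppose that no solution with charge in $\cO$ connects $x_0$ to $x_1$. We construct a nearby metric for which there is neither such a solution nor a connecting lightlike geodesic. For that metric $x_0\ll x_1$ still holds, so $b>0$ by Proposition \ref{pb}. This contradicts Theorem \ref{tC}.

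Let $v\in\partial\Sigma$ define a connecting lightlike geodesic. A nonzero vector of $T_v\partial\Sigma$ in the kernel of $\dd\cE$ would produce a nontrivial Jacobi field vanishing at $x_0$ and $x_1$. Since $x_1$ is not on the caustic, $\dd\cE$ is injective on $T_v\partial\Sigma$. By (\ref{gauss}) its image is the hyperplane $\ker\xi(1)$. In particular, there are only finitely many connecting lightlike geodesics $\sigma_1,\dots,\sigma_J$, with initial data $v_1,\dots,v_J$.

For small $t_*>0$ the points $\sigma_j(t_*)$ are distinct. Choose a smooth function $B_j\geq0$, positive at $\sigma_j(t_*)$, whose support is a small compact set missing the slices $t=0,1$ and the other geodesics. Replace $\beta$ by
\[
\beta\Big(1+\sum_j\epsilon_jB_j\Big).
\]
For small $\epsilon=(\epsilon_j)$ the new metric is again of the form (\ref{split}) with $S$ closed, hence globally hyperbolic. Let $\cE_\epsilon$ be its endpoint map. Near $\{v_j\}\times\cO$ it depends only on $\epsilon_j$.

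Fix $j$. Use coordinates $(\hat v,m)\in\partial\Sigma\times[0,m_0]$ on $\Sigma$ near $v_j$. Use coordinates $(z',z'')\in\R^{n-2}\times\R$ on $S$, centred at $z_1$, with $\dd z''=\xi(1)$ at $z_1$. By the implicit function theorem and the compactness of $\cO$, the equation $z'(\cE_\epsilon)=0$ determines $\hat v$ near $v_j$ as a smooth function of $(m,Q,\epsilon_j)$, for $Q\in\cO$ and small $m,\epsilon_j$. Let $\Phi_j(m,Q,\epsilon_j)$ be the corresponding value of $z''(\cE_\epsilon)$. The solutions of $\cE_\epsilon=z_1$ near $\{v_j\}\times\cO$ correspond to the zeros of $\Phi_j$.

We have $\Phi_j(0,Q,0)=0$ and, by (\ref{gauss}),
\[
\frac{\partial\Phi_j}{\partial\epsilon_j}(0,Q,0)=\int_0^1B_j\,\beta\,|\xi|\,\dd t>0 .
\]
After shrinking $m_0$, this derivative is positive for all $m\in[0,m_0]$, $Q\in\cO$ and small $\epsilon_j$. By our assumption, $\Phi_j(m,Q,0)\neq0$ for $m>0$. The set $(0,m_0]\times\cO$ is \emph{connected}, so $\Phi_j(m,Q,0)$ has a constant sign on it. Choose $\epsilon_j\neq0$ small and of this sign. Then $\Phi_j(m,Q,\epsilon_j)\neq0$ for all $m\in[0,m_0]$ and $Q\in\cO$.

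Make this choice for every $j$. Outside the neighbourhoods just considered, $\cE$ avoids $z_1$ on a compact subset of $\Sigma\times\cO$, and so does $\cE_\epsilon$ for small $\epsilon$. Thus $\cE_\epsilon$ avoids $z_1$ on all of $\Sigma\times\cO$, including $m=0$, as required.
\end{proof}

\section{Gauge fields with monopoles}\label{s6}

The following example shows that (\ref{mf}) cannot be omitted in any degree $j$. For $j=1$ it is the counterexample of \cite{MS}, and for $j=2$ it is a variant of Yang's monopole (cf.\ \cite{Ma}).

\begin{example}\label{exsphere}
Let $M=\R\times S^{2j}$, with the static product metric of the unit sphere. Let $G=SO(2j)$, and let $P$ be the pull-back of the oriented orthonormal frame bundle of $S^{2j}$, with the Levi-Civita connection. Its Pontryagin classes vanish, and its Euler class does not. Let $\cO$ be the orbit of a nonzero multiple of an orthogonal complex structure.

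The curvature of the sphere is $F(v,v')=v\wedge v'$. So the spatial part of (\ref{wong}) is
\[
D_sc'=q\,Jc',\qquad q\neq0,
\]
where $J$ is an orthogonal complex structure which is parallel along $c$. Then $|c'|$ is constant and $D_s(Jc')=-q\,c'$. If $c'\neq0$, the span of $c,c',Jc'$ in $\R^{2j+1}$ is constant, and $c$ runs along a circle of nonzero geodesic curvature in a great $2$-sphere. Such a circle contains no pair of antipodal points.

Hence no solution connects $x_0=(0,z)$ to $x_1=(4,-z)$. Since $\pi<4<3\pi$, the event $x_1$ lies in $I^+(x_0)$ and off the light cone. By Theorem \ref{tC}, $b=0$. The same holds after taking the product with a Euclidean space. For $j=2$ this gives counterexamples with a semisimple group in every dimension $n\geq5$.
\end{example}

\begin{proof}[Proof of Theorem \ref{tB}]
The real cohomology of $M=\R\times S$ vanishes in degrees at least $4$. So (\ref{mf}) only involves the linear invariant polynomials, which are the functions $\langle Q,\cdot\rangle$ with $Q$ central. The condition in the statement thus says that $P$ is monopole-free, and it is sufficient by Theorem \ref{tA}.

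Conversely, suppose that for some central $Q$ the closed $2$-form $F^Q$ has nonzero flux through a sphere. The classes with zero flux form a proper $\pi_1$-invariant subgroup of $\pi_2(S)$. By the sphere theorem, in Epstein's form \cite[Theorem 4.12]{He}, some class outside this subgroup is represented by a covering of an embedded two-sided sphere or projective plane. The second case is impossible because $H^2(\R P^2;\R)=0$. So $S$ contains an embedded sphere with nonzero flux.

Give $S$ a complete metric for which a collar of this sphere is the product of the unit sphere and $[-5,5]$. Give $M$ the static product metric, which is globally hyperbolic. On the product of $\R$ with the collar, $F^Q$ is cohomologous to a nonzero multiple of the area form of $S^2$. Adding to the connection a $1$-form with values in $\R Q$, we can make it equal to that multiple.

Let $\cO=\{Q\}$, $x_0=(0,z,0)$ and $x_1=(4,-z,0)$. All the causal curves between these events stay in the collar, and we are in the case $j=1$ of Example \ref{exsphere}, multiplied by a line. So $x_1\in I^+(x_0)$ is off the light cone, and there is no connecting solution.
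\end{proof}

\begin{remark}
In Theorem \ref{tA} the orbit can be prescribed, but the initial colour cannot. Take Example \ref{exsphere} with $j=1$, and extend the structure group from $SO(2)\cong U(1)$ to $SU(2)$. The new bundle is trivial. A nonzero initial colour in the Lie algebra of $U(1)$ gives the same trajectories as before, none of which reaches $x_1$.
\end{remark}

\section{Conclusions}\label{s7}

Away from the caustic of the light cone, the Avez--Seifert property holds for every compact connected gauge group and every charge, provided that the bundle is monopole-free. In dimension four this condition is also necessary, and it only concerns the abelian part of the field. In particular, no semisimple Yang--Mills field can shield an event from the coloured particles emitted at another one, unless the first lies on the caustic of the second.

Off the light cone, a single inequality governs the exact, the non-exact and the non-abelian cases. The monopole counterexamples are instances of the vanishing of $b$.

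Two questions remain open here. The first is whether, for semisimple groups, the events on the caustic can also be reached; the perturbation argument of Section \ref{s5} does not apply to them. The second is to describe the connecting solutions when $b=0$, where our inequality gives no information.

\section*{Appendix: reduction to a closed Cauchy hypersurface}
\addcontentsline{toc}{section}{Appendix: reduction to a closed Cauchy hypersurface}

Let $M$ be as in (\ref{split}), with $S$ arbitrary. The set $\mathcal J=J^+(x_0)\cap\{t\leq1\}$ is compact, because $\{t=1\}$ is a Cauchy hypersurface. If $S$ is not closed, the projection of $\mathcal J$ to $S$ lies in the interior of a compact connected domain $D$ with smooth boundary.

Let $\hat S$ be the double of $D$. Smoothing the folding map near $\partial D$, we obtain a smooth map $\hat S\to S$ which is the identity near the projection of $\mathcal J$. Pull back $P$ and its connection to $\R\times\hat S$. By a partition of unity, extend $\beta$ and $g_t$ from a neighbourhood of $\mathcal J$ to $\R\times\hat S$, so that they do not depend on $t$ for $|t|\geq2$. If $S$ is closed, only this last modification is needed.

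Since $\hat S$ is closed, the new spacetime is globally hyperbolic. A causal curve issuing from $x_0$ cannot leave $\mathcal J$ before $t=1$, in either spacetime. Hence the space $X$, the holonomy map, the number $b$, the solutions of (\ref{wong}), the lightlike geodesics and their conjugate points are unchanged up to $t=1$. Finally, the pull-back of a monopole-free bundle is monopole-free.

\end{document}
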